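\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Coordinates for the $2$-distance set with $277$ points in dimension $23$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Ge, Koolen and Munemasa found $277$ points in $\R^{23}$ whose mutual distances
are $2$ and $\sqrt6$. We give coordinates in which these distances can be read
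off directly, and we replace the computer proof of maximality by a short
averaging argument.

\section{Introduction}

A subset of $\R^d$ is a $2$-distance set if exactly two numbers occur as
distances between its distinct points. Such a set has at most $\binom{d+2}{2}$
points by a theorem of Blokhuis \cite{B}, while the edge midpoints of a regular
simplex give an example with $\binom{d+1}{2}$ points. The maximum size is known
for $d\leq8$ by the work of Lison\v{e}k \cite{L}, and for $9\leq d\leq22$ by
that of Bu~\emph{et~al.} \cite{Bu}. Ge, Koolen and Munemasa
\cite[Theorem~1]{GKM} found an example with $277=\binom{24}{2}+1$ points in
$\R^{23}$, and Lee and Yu \cite{LY} have recently shown that this size is
optimal.

The existence proof in \cite{GKM}, the only one known to us, starts from the
spectrum of the regular two-graph on $276$ vertices, taken from Goethals and
Seidel \cite{GS}. An equitable partition then yields the spectrum of a graph
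$\Gamma$ in the switching class, and hence vectors in $\R^{24}$ with Gram matrix
$A(\Gamma)+3I$. The switching root of Cao~\emph{et~al.} \cite{CKMY} supplies a
hyperplane containing these vectors, and also the last point.

In this note, we write down $243+36$ vectors in $\CC^{12}$, compute their
distances in three lines, and observe that all but two of them have a real last
coordinate. Two-graphs, eigenvalues and the switching root are not needed. The
only input is a $6\times6$ matrix generating the extended ternary Golay code.
The resulting set is that of \cite{GKM}, up to similarity. The coordinates also
let us find all its extensions in $\R^{24}$ by hand, which was done in
\cite[Proposition~3]{GKM} by testing $16689170$ lattice vectors on a computer.

The ingredients are classical. The description of the two-graph by $33+243$
vertices and the ternary Golay code is due to Goethals and Seidel \cite{GS}.
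Lemma~\ref{lem:wt} and its proof are standard (see \cite{P}). Up to scale, our
vectors are among the fundamental vectors and glue vectors from which Conway and
Sloane \cite{CS} build the Leech lattice in the case $A_2^{12}$, although we use
no fact about that lattice. Our contribution is to recognize the set of
\cite{GKM} among these vectors, and to draw the two short proofs from this.

\section{The Construction}

The weight $\wt(c)$ of a vector $c$ over $\F_3$ is the number of its nonzero
coordinates. Consider the symmetric matrix
\[
S=\left[\begin{array}{rrrrrr}
0&1&1&1&1&1\\
1&0&1&-1&-1&1\\
1&1&0&1&-1&-1\\
1&-1&1&0&1&-1\\
1&-1&-1&1&0&1\\
1&1&-1&-1&1&0
\end{array}\right]
\]
over $\F_3$. Its rows have weight $5$ and are pairwise orthogonal, so $S^2=-I$.
Put
\[
G=\{(p,pS)\mid p\in\F_3^6\}\subset\F_3^{12},\qquad
G_0=\{c\in G\mid c_{12}=0\}.
\]
Then $G$ is the extended ternary Golay code, and $|G_0|=3^5=243$.

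\begin{lem}\label{lem:wt}
We have $G=G^\perp$, and every nonzero word of $G$ has weight $6$, $9$ or $12$.
In particular, every nonzero word of $G_0$ has weight $6$ or $9$.
\end{lem}
\begin{proof}
Since $I+SS^\top=0$ and $\dim G=6$, we have $G=G^\perp$. Thus
$\wt(c)\equiv\sum_i c_i^2\equiv0\pmod3$ for $c\in G$. If $(p,q)\in G$ is nonzero,
then $q=pS$ and $p=-qS$. So both halves are nonzero, and if one has weight $1$,
the other has weight $5$. This excludes weight $3$.
\end{proof}

We regard $\CC^{12}$ as $\R^{24}$, with inner product
$\langle\z,\w\rangle=\re\sum_i z_i\overline{w_i}$. Let $\be_1,\dots,\be_{12}$ be
the standard basis over $\CC$, and let $\omega=(-1+\sqrt{-3})/2$. Define
\begin{align*}
\x_{a,i}&=-3\omega^a\be_i&&(a\in\F_3,\;1\leq i\leq12),\\
\y_c&=(\omega^{c_1},\dots,\omega^{c_{12}})&&(c\in G_0).
\end{align*}
Let $Z$ be the set of those vectors in this list which lie in the real hyperplane
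\[H=\{\z\in\CC^{12}\mid z_{12}\in\R\}\cong\R^{23}.\]

\begin{thm}\label{thm:main}
The set $Z$ has $277$ points, and its squared distances are $18$ and $27$.
Hence $\frac{\sqrt2}{3}Z$ is a $2$-distance set of size $277$ in
$H\cong\R^{23}$, with distances $2$ and $\sqrt6$.
\end{thm}
\begin{proof}
For $a\neq b$ in $\F_3$, we have $|\omega^a-\omega^b|^2=3$ and
$|3\omega^a+\omega^b|^2=7$. Therefore, for $(a,i)\neq(b,j)$ and $c\neq c'$,
\begin{align}
\|\x_{a,i}-\x_{b,j}\|^2&=
\begin{cases}
18&\text{if $i\neq j$,}\\
27&\text{if $i=j$,}
\end{cases}\label{xx}\\
\|\x_{a,i}-\y_c\|^2&=11+|3\omega^a+\omega^{c_i}|^2=
\begin{cases}
18&\text{if $c_i\neq a$,}\\
27&\text{if $c_i=a$,}
\end{cases}\label{xy}\\
\|\y_c-\y_{c'}\|^2&=3\wt(c-c')\in\{18,27\},\label{yy}
\end{align}
where \eqref{yy} uses Lemma~\ref{lem:wt}. In particular, the list consists of
$36+243=279$ distinct vectors. Their last coordinates are $0$, $1$ or $-3$,
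except that those of $\x_{1,12}$ and $\x_{2,12}$ are not real. Thus $|Z|=277$.
\end{proof}

This completes the existence proof. In the rest of this section we check that
Theorem~\ref{thm:main} is exactly \cite[Theorem~1]{GKM}, with another origin.
The following lemma is used here and in Section~\ref{sec:max}.

\begin{lem}\label{lem:ind}
If $c$ is chosen uniformly from $G_0$, then $c_1,\dots,c_{11}$ are uniformly
distributed on $\F_3$ and pairwise independent.
\end{lem}
\begin{proof}
Let $1\leq i<j\leq11$. By Lemma~\ref{lem:wt}, $G^\perp$ has no nonzero word of
weight at most $3$, so $c\mapsto(c_i,c_j,c_{12})$ maps $G$ onto $\F_3^3$. Hence
the linear map $c\mapsto(c_i,c_j)$ maps $G_0$ onto $\F_3^2$.
\end{proof}

Write $Z=\{\bu\}\cup X\cup Y$, where
\[
\bu=-3\be_{12},\quad
X=\{\x_{a,i}\mid a\in\F_3,\;1\leq i\leq11\},\quad
Y=\{\y_c\mid c\in G_0\}.
\]
Deleting the last coordinate turns $G$ into the ternary Golay code, and $G_0$
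into its dual. The graph $\Gamma$ of \cite{GKM} has $(a,i)$ adjacent to $(b,j)$
when $i\neq j$, has $(a,i)$ adjacent to $c$ when $c_i\neq a$, and has $c$
adjacent to $c'$ when $\wt(c-c')=6$. By \eqref{xx}--\eqref{yy}, it is the graph
of squared distance $18$ on $X\cup Y$. Set
\[
\bo=\tfrac32(1-\sqrt{-1})\,\be_{12},\qquad
\varphi(\z)=\tfrac{\sqrt2}{3}(\z-\bo),\qquad
\br=\sqrt{-2}\,\be_{12}.
\]
Then $\|\varphi(\z)\|^2=3$ for $\z\in X\cup Y$, so $\varphi(X\cup Y)$ has Gram
matrix $A(\Gamma)+3I$, where $A(\Gamma)$ is the adjacency matrix. This is the
property that defines the $276$ vectors of \cite{GKM}, up to an orthogonal
transformation. We have $\sum_a\x_{a,i}=0$, and $\sum_c\y_c=243\be_{12}$ by
Lemma~\ref{lem:ind}. Thus, for each $i\leq11$,
\begin{gather*}
\sum_a\varphi(\x_{a,i})-\frac4{33}\sum_{\x\in X}\varphi(\x)
+\frac1{81}\sum_{\y\in Y}\varphi(\y)
=\tfrac{\sqrt2}{3}(3\be_{12}-2\bo)=\br,\\
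\sum_a\varphi(\x_{a,i})-\br=\tfrac{\sqrt2}{3}(-3\be_{12}-\bo)=\varphi(\bu).
\end{gather*}
The left-hand sides are the definitions in \cite{GKM} of the switching root and
of the $277$th point. Finally,
$\langle\varphi(\z),\br\rangle=1+\frac23\im z_{12}$ for $\z\in\CC^{12}$. Hence
$\varphi(Z)$ is the set of \cite[Theorem~1]{GKM}, and $\varphi(H)$ is the
hyperplane $\{\bv\mid\langle\bv,\br\rangle=1\}$ in that theorem.

\section{Maximality}\label{sec:max}

By \eqref{xx} and \eqref{xy}, the two discarded vectors $\x_{1,12}$ and
$\x_{2,12}$ can be added to $Z$ in $\R^{24}$. Their images under $\varphi$ are
the points $\frac{1\mp\sqrt3}{2}\br$ found in \cite{GKM}. We now show that no
other point can be added, which is \cite[Proposition~3]{GKM}.

\begin{prop}\label{prop:max}
If $\w\in\CC^{12}\setminus Z$ and $Z\cup\{\w\}$ is a $2$-distance set, then
$\w=\x_{1,12}$ or $\w=\x_{2,12}$. Consequently, $Z$ is maximal in $H$, and
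exactly three $2$-distance sets in $\R^{24}$ contain $Z$ properly.
\end{prop}
\begin{proof}
Every squared distance from $\w$ to a point of $Z$ is $18$ or $27$. A random
variable with values in $\{18,27\}$ and mean $m$ has variance
\begin{equation}\label{var}
(m-18)(27-m)\leq\frac{81}{4}.
\end{equation}
Note also that, for $t\in\CC$ and $a$ uniform on $\F_3$, the variable
$\re(t\omega^{-a})$ has mean $0$ and variance $|t|^2/2$.

First fix $i\leq11$, and let $a$ be uniform on $\F_3$. Then
\[\|\w-\x_{a,i}\|^2=\|\w\|^2+9+6\re(w_i\omega^{-a})\]
has variance $18|w_i|^2$. Its mean $m=\|\w\|^2+9$ does not depend on $i$, and,
being an average of three numbers from $\{18,27\}$, it is $18$, $21$, $24$ or
$27$. So $18|w_i|^2=(m-18)(27-m)$ shows that
\[|w_1|=\dots=|w_{11}|=\rho\quad\text{for some }\rho\in\{0,1\}.\]

Next let $c$ be uniform on $G_0$. By Lemma~\ref{lem:ind},
\[
\|\w-\y_c\|^2=\|\w\|^2+12-2\re w_{12}-2\sum_{i=1}^{11}\re(w_i\omega^{-c_i})
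\]
has variance $22\rho^2$. Since $22>81/4$, \eqref{var} forces $\rho=0$.

Thus $\w=t\be_{12}$ for some $t\in\CC$. Its squared distances to the points of
$X$, to the points of $Y$, and to $\bu$ are respectively
\[m,\qquad m+3-2\re t,\qquad m+6\re t,\]
where $m=|t|^2+9$. Both $3-2\re t$ and $6\re t$ must lie in $\{0,\pm9\}$, which
gives $\re t=3/2$. Now $m$ and $m+9$ both lie in $\{18,27\}$, so $m=18$ and
$|t|=3$. Therefore $t=-3\omega$ or $t=-3\omega^2$. Neither of the resulting
points lies in $H$, and by \eqref{xx} and \eqref{xy} either one or both of them
can be added to $Z$.
\end{proof}

Maximality in $H$ also follows from the upper bound of Lee and Yu \cite{LY}.
The two problems posed in \cite{GKM} are not addressed here: whether every
$2$-distance set with $277$ points in $\R^{23}$ is similar to $Z$, and whether
the bound of Blokhuis is attained in $\R^{24}$.

\end{document}
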